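\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Su}{\mathbf{S}}
\newcommand{\Ma}{\mathbf{M}}
\newcommand{\Ya}{\mathbf{Y}}
\newcommand{\Pu}{\mathbf{P}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Dfd}{\mathcal{D}_{fd}}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\eps}{\varepsilon}
\newcommand{\wg}{\widetilde{\gamma}}
\newcommand{\wdel}{\widetilde{\delta}}
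\newcommand{\ocap}{\overrightarrow{\cap}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\thick}{thick}

\begin{document}
\title[Curves and intersections for graded skew-gentle algebras]{All objects and all morphism spaces for graded skew-gentle algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Lambda$ be a skew-gentle algebra with an arbitrary grading, over an arbitrary field. In Part~\ref{part1} we show that the indecomposable objects of $\per\Lambda$ are the graded curves with indecomposable local system on the associated punctured surface, except the loops around interior closed marked points.

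In Part~\ref{part2} we compute the morphism space between any two indecomposable objects from the intersections of their curves, and we obtain both results for $\Dfd(\Lambda)$ as well. Qiu, Zhang and Zhou had proved the classification for non-positive gradings, and the formula $\Int=\dim\Hom$ for arcs with local systems of rank one.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection{Overall}
Skew-gentle algebras \cite{GP} are derived tame, and in the ungraded case their indecomposable complexes were listed in \cite{BMM,BD}. For a graded skew-gentle algebra $\Lambda$, Qiu, Zhang and Zhou \cite{QZZ} constructed a surface with punctures and proved two theorems. First, if $\Lambda$ is non-positive, then the indecomposable objects of $\per\Lambda$ correspond to the graded curves with local system. For other gradings their bijection reaches only the minimal strictly perfect modules, and they have no topological description of the curves involved. Second, $\dim\Hom$ is an oriented intersection number for objects given by arcs with local systems of rank one. This leaves out all one-parameter families.

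We remove these restrictions. Each curve $\gamma$ has an algebra $A_\gamma$, whose modules $N$ are the local systems on $\gamma$, and we construct dg modules $X(\gamma,N)$. For every grading and every field we prove the following.

\begin{itemize}
\item[(A)] The indecomposable objects of $\per\Lambda$ are exactly the $X(\gamma,N)$ with $N$ indecomposable and $\gamma$ not a loop around an interior closed marked point (Theorem~\ref{thmA}). We also determine which of them have a minimal strictly perfect model; in general, not all do.
\item[(B)] For any two of these objects (Theorem~\ref{thmB}),
\[
\Hom\big(X(\gamma,N),X(\delta,N')[\rho]\big)\cong
\prod_{q}L_q\ \oplus\
\begin{cases}
\Hom_{A_\gamma}(N,N')&\text{if }\gamma=\delta[\rho],\\
\Ext^1_{A_\gamma}(N,N')&\text{if }\gamma=\delta[\rho-1],\\
0&\text{otherwise.}
\end{cases}
\]
Here $q$ runs over the oriented intersections of index $\rho$. Away from the punctures $L_q=\Hom_\kk(N,N')$. At a puncture, $L_q$ is the part of this space that preserves the tags, or the part that reverses them, according to the position of the curves.
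\item[(C)] If $\Lambda$ is finite-dimensional, then the category $\Dfd(\Lambda)$ of dg modules with finite-dimensional total cohomology has the same description, with open and closed marked points interchanged (Theorem~\ref{thmC}).
\end{itemize}

We prove (A) and (B) also for completed infinite-dimensional skew-gentle algebras, which is what (C) requires. The isomorphism in (B) is one of vector spaces. We do not describe compositions or cones.

\subsection{Topological Fukaya categories}
For gentle algebras the picture is known. Objects were classified by Haiden--Katzarkov--Kontsevich \cite{HKK} and Opper--Plamondon--Schroll \cite{OPS}, and morphisms were described in \cite{ALP,OPS}. Booth--Goodbody--Opper \cite{BGO} showed that $\Dfd$ is generated by the simple modules. For the geometry of Koszul duality see \cite{OPS,LQZ}.

Orbifold models of skew-gentle algebras appear in \cite{AB,Am,LSV}, and their Fukaya categories were constructed in \cite{AP,BSW,CK}. The closest work after \cite{QZZ} is that of Amiot--Plamondon \cite{AP}. Over an algebraically closed field of characteristic different from two, they classify the indecomposable objects of the Fukaya category of an orbifold surface and compute the morphisms between a class of them. So (A) overlaps with their classification over such fields. They use a double cover, which is not available in characteristic two, because there $\kk\times\kk$ is not a group algebra. As far as we know, (B) has not appeared over any field, even for the trivial grading.

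\subsection{Matrix problems}
The underlying matrix problem goes back to Nazarova--Roiter \cite{NR} and was solved by Bondarenko \cite{Bo}, Crawley-Boevey \cite{CB} and Deng \cite{De}. Gei{\ss} \cite{G1} described a large part of the morphisms in terms of certain lines, on which \cite{QZZ} relies. He later treated all modules over a skew-gentle algebra, for algebraically closed fields of characteristic different from two \cite{G2}.

We pass from dg modules to the matrix problem as in \cite{BD,QZZ}. We phrase it with the nets of \cite{HKK}, but allow their involutions to have fixed points. The classification of representations is not new, and neither is the idea of a reduction that reproduces the problem. Our new ingredient is an exact account of what one reduction step does to $\Hom$ and $\Ext$: it removes the contributions of the shortest lines and changes nothing else. A single induction then gives the objects and all morphism spaces, in every characteristic.

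\subsection{Contents}
Part~\ref{part1} concerns objects.
\begin{itemize}
\item \S\ref{sec:alg} introduces the algebras, surfaces and curves.
\item \S\ref{sec:net} determines the representations of a net and their $\Hom$ and $\Ext$ spaces.
\item \S\ref{sec:obj} relates dg modules to a net and proves (A).
\end{itemize}
Part~\ref{part2} concerns morphisms.
\begin{itemize}
\item \S\ref{sec:mor} defines oriented intersections and proves (B).
\item \S\ref{sec:fd} proves (C).
\end{itemize}
Appendix~\ref{app} contains the proof of a lemma in linear algebra.

\subsection*{Conventions}
The field $\kk$ is arbitrary. We put $R=\kk[\eps]/(\eps^2-\eps)\cong\kk\times\kk$. Paths are composed from left to right, dg modules are right modules, and graded algebras have zero differential. Products of graded spaces are formed degree by degree. We write $\Ind$ for the set of isoclasses of indecomposable objects.

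\part{Classification of objects}\label{part1}

\section{Graded skew-gentle algebras and punctured surfaces}\label{sec:alg}

\subsection{The algebras}

\begin{definition}
A \emph{datum} consists of a finite set $\Omega$, an involution $\omega\mapsto\omega^*$, a partially defined injective map $\omega\mapsto\omega+1$, and an integer $\chi(\omega)$ whenever $\omega+1$ is defined. An element is \emph{special} if $\omega^*=\omega$. The partial map divides $\Omega$ into \emph{chains}, each of which is linear or cyclic. We put $\chi(\omega,n)=\chi(\omega)+\dots+\chi(\omega+n-1)$.
\end{definition}

\begin{construction}
Let $\Lambda_0$ be the product of one algebra for each orbit $\{\omega,\omega^*\}$, namely $R$ if $\omega$ is special and $\kk$ otherwise. Let $W_\omega$ be this factor, viewed as a left $\Lambda_0$-module. Put
\[
\Lambda=\Lambda_0\oplus J,\qquad J=\prod_{\omega,\ n\ge1}W_\omega\otimes_\kk W_{\omega+n}^\vee ,
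\]
where the factor $(\omega,n)$ occurs when $\omega+n$ is defined and has degree $\chi(\omega,n)$. The product of $x\otimes\varphi$ in the factor $(\omega,n)$ and $y\otimes\psi$ in the factor $(\omega',n')$ is zero unless $\omega'=\omega+n$. In that case it is $\varphi(y)\,x\otimes\psi$ in the factor $(\omega,n+n')$.
\end{construction}

The algebra $\Lambda$ is finite-dimensional exactly when all chains are linear. In this case it is the algebra of \cite[\S1.2]{QZZ}, and every graded skew-gentle algebra in their sense arises so. Cyclic chains give completions of infinite-dimensional skew-gentle algebras. We assume that $\Lambda$ is connected in the sense that the two maps generate a single class in $\Omega$.

\subsection{The surface}
For each chain take an oriented polygon whose sides, read anticlockwise, are the elements of the chain. For a linear chain, insert a boundary segment with a marked point between the last side and the first. For a cyclic chain, put a marked point in the centre. Now glue $\omega$ to $\omega^*$. A special side is thereby folded at its midpoint, which becomes a \emph{puncture} and is regarded as an orbifold point of order two.

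We get a surface $\Su$ with a set $\Pu$ of punctures, a set $\Ma$ of \emph{open marked points} (one in each polygon), and a set $\Ya$ of \emph{closed marked points} (the corners). For finite-dimensional $\Lambda$ it is the surface of \cite{QZZ} with the once-punctured monogons collapsed.

Remove $\Ya$ and the interior points of $\Ma$, and pass to the universal orbifold cover, with deck group $\Gamma$. The cover is a disc cut into \emph{tiles}, and the dual graph is a tree. A \emph{half-side} is a side together with one of the two adjacent tiles. It has a type in $\Omega$, and $\Gamma$ acts simply transitively on the half-sides of each type.

A tile over a cyclic chain has infinitely many sides, and its marked point is ideal. In every tile we number the sides by consecutive integers, following the chain, and we give the marked point the number $-\infty$. A \emph{segment} is a pair $a<b$ of these numbers. For finite $a$ of type $\omega$ we write $\chi(a,b)=\chi(\omega,b-a)$.

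\subsection{Curves with local system}
A \emph{strand} is an unoriented path in the tree, without backtracking and with at least one edge, which at each end either continues for ever or stops at the marked point of a tile. Its edges are its \emph{crossings}. It passes through each of its tiles along a segment.

\begin{definition}
A \emph{curve} $\gamma$ is the $\Gamma$-orbit of a strand whose stabilizer has finitely many orbits of crossings. A \emph{grading} is an integer function $r_\gamma$ on the crossings, invariant under the stabilizer, with
\begin{equation}\label{eq:grading}
r_\gamma(b)=r_\gamma(a)+\chi(a,b)-1
\end{equation}
for each segment $(a,b)$ of the strand with $a$ finite. The shift $\gamma[n]$ has the grading $r_\gamma-n$.
\end{definition}

An element of $\Gamma$ that reverses a strand is a half-turn about a puncture, and then the curve ends at that puncture. So there are four kinds of curves, to which we attach algebras as follows.
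\[
\begin{array}{c|cccc}
\gamma&\text{arc from $\Ma$ to $\Ma$}&\text{arc from $\Ma$ to $\Pu$}&\text{arc from $\Pu$ to $\Pu$}&\text{loop}\\\hline
\text{stabilizer}&1&\ZZ/2&\ZZ/2*\ZZ/2&\ZZ\\
A_\gamma&\kk&R&R*R&\kk[x^{\pm1}]
\end{array}
\]
Here $R*R=\kk\langle x,y\rangle/(x^2-x,y^2-y)$, and each end at a puncture has its own copy of $R$. A \emph{local system} on $\gamma$ is a finite-dimensional $A_\gamma$-module. This is the usual encoding of curves by their crossings with an arc system. In the finite-dimensional case these are the admissible curves of \cite[\S2.5]{QZZ}, and $-r_\gamma$ is the intersection index with the arcs of the system.

\begin{definition}
A loop is \emph{coherent} if, for one of its orientations, it traverses every segment $(a,b)$ from $a$ to $b$. It is \emph{peripheral} if moreover $b=a+1$ for every segment.
\end{definition}

A peripheral loop cuts off a single corner of each polygon it meets, always on the same side. Thus the peripheral loops are the loops around interior points of $\Ya$.

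\section{A net and its representations}\label{sec:net}

\subsection{Nets}
Let $\iota$ be an involution of a set. An \emph{$\iota$-family} consists of finite-dimensional spaces $V_i$, almost all zero, with mutually inverse isomorphisms $\iota\colon V_i\to V_{\iota i}$ when $\iota i\ne i$, and an $R$-module structure on $V_i$ when $\iota i=i$. For two $\iota$-families, let $Q_\iota$ be the quotient of $\bigoplus_i\Hom_\kk(V_i,V'_i)$ by the subspace of families that commute with these isomorphisms and with $\eps$.

A \emph{filtration} of a space $V$ by a totally ordered set is a family of subspaces $F_s=\bigoplus_{t\le s}V_t$, for some decomposition $V=\bigoplus_tV_t$, called a splitting. The \emph{level} of $v\neq0$ is the least $s$ with $v\in F_s$. A map is \emph{filtered} if it does not raise levels, and \emph{lowering} if it strictly lowers them.

\begin{definition}
A \emph{net} $\nn$ consists of a set $I$ of \emph{nodes} with an involution $\alpha$, a set $E$ of \emph{slots} with an involution $\beta$, a map $\pi\colon E\to I$, and a total order on each fibre of $\pi$. A \emph{representation} $V$ is an $\alpha$-family $(V_i)_{i\in I}$, with a filtration $F$ of each $V_i$ by $\pi^{-1}(i)$, and a $\beta$-family structure on the graded pieces $V_s=F_s/F_{<s}$, $s\in E$.
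\end{definition}

For representations $V,V'$, let $\mathcal F$ be the space of families of filtered maps $V_i\to V_i'$. Taking the class of a family, and that of its associated graded family, gives a map
\[
(\partial_\alpha,\partial_\beta)\colon\mathcal F\longrightarrow Q_\alpha\oplus Q_\beta .
\]
Its kernel is the space $\Hom_\nn(V,V')$ of morphisms, and we denote its cokernel by $\Ext_\nn(V,V')$. Note that $\partial_\beta$ is surjective.

\subsection{Reduction}
For $s<t$, let $U(s,t)$ be the free $R$-module with basis $u,\eps u$, filtered so that $u$ has level $s$ and $\eps u$ has level $t$. Write $U(s,s)$ for either of the two one-dimensional $R$-modules, placed at level $s$.

\begin{lemma}\label{lem:normal}
Every filtered finite-dimensional $R$-module is a direct sum of modules $U(s,t)$ with $s\le t$.
\end{lemma}

\begin{proof}
Let $s$ be the least level that occurs. If $F_s$ contains an eigenvector of $\eps$, then any $R$-linear retraction onto its span is filtered, so a summand $U(s,s)$ splits off.

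Otherwise choose $0\ne u\in F_s$. Then $\eps u$ has a level $t>s$. Choose a linear form $\varphi$ with $\varphi(F_{<t})=0$ and $\varphi(\eps u)=1$. The map
\[
v\mapsto\varphi(\eps v)\,\eps u-\varphi\big((1-\eps)v\big)\,(1-\eps)u
\]
is an $R$-linear retraction onto $Ru$. It sends $F_{<t}$ into $\kk u$, so it is filtered, and $U(s,t)$ splits off. Now use induction.
\end{proof}

\begin{construction}\label{cons:red}
The \emph{derived net} $\nn'$ has nodes $E$, with involution $\alpha'=\beta$. Its slots are
\[
E'=\{(s,t)\in E\times E\mid \pi t=\alpha\pi s\},\qquad \beta'(s,t)=(t,s),\qquad\pi'(s,t)=s,
\]
and each fibre is ordered by $t$.

Let $V$ be a representation of $\nn$. We give $V_i$ a second filtration $G$, indexed by $\pi^{-1}(\alpha i)$, and a decomposition $V_i=\bigoplus V_{st}$ that splits $F$ along $s$ and $G$ along $t$.
\begin{itemize}
\item If $\alpha i\ne i$, then $G$ is the filtration of $V_{\alpha i}$, transported by $\alpha$. Split $F$ and $G$ simultaneously, and use the same splitting on $V_{\alpha i}$. Then $\alpha(V_{st})=V_{ts}$.
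\item If $\alpha i=i$, put $G_t=\eps F_t+(F_t\cap\eps^{-1}F_t)$ and decompose $V_i$ by Lemma~\ref{lem:normal}. On $U(s,t)$ with $s<t$, the vector $u$ has $G$-level $t$ and $\eps u$ has $G$-level $s$. Put $u$ in $V_{st}$ and $\eps u$ in $V_{ts}$, and put the summands $U(s,s)$ in $V_{ss}$. Then $\eps\colon V_{st}\to V_{ts}$ is an isomorphism for $s<t$, and $V_{ss}$ is an $R$-module.
\end{itemize}
So $(V_{st})$ is a $\beta'$-family. We obtain a representation $\Phi V$ of $\nn'$, whose spaces are the $V_s$, filtered by $G$, with graded pieces $V_{st}$.
\end{construction}

A family $f\in\ker\partial_\alpha$ preserves both $F$ and $G$. Its diagonal blocks $V_{st}\to V'_{st}$ commute with the $\beta'$-structures. This is clear if $\alpha i\ne i$. If $\alpha i=i$, it holds because $V_{st}+V_{ts}$ is a direct summand of the $R$-module $V_i$, so that the corresponding block of $f$ is $R$-linear and filtered. Hence we have a map
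\[
\gr\colon\ker\partial_\alpha\longrightarrow\ker\partial_{\beta'},
\]
and $\Phi$ is a functor. Put $K^+=\ker(\gr)$ and $K^-=\coker\partial_\alpha$.

Call a pair $\big((s,t),(s',t')\big)$ of elements of $E'$ with $\pi s=\pi s'$ \emph{positive} if $s>s'$ and $t>t'$, and \emph{negative} if $s<s'$ and $t<t'$. The involution $\beta'$ acts diagonally on these pairs. For $R$-modules $N,N'$ put
\[
L^+(N,N')=\Hom_R(N,N'),\qquad L^-(N,N')=\Hom_\kk(N,N')/\Hom_R(N,N').
\]

\begin{lemma}\label{lem:local}
The map $\gr$ is surjective. The dimension of $K^+$ (resp.\ $K^-$) is a sum over the $\beta'$-orbits of positive (resp.\ negative) pairs. A free orbit contributes $\dim\Hom_\kk(V_{st},V'_{s't'})$, and a fixed pair contributes $\dim L^{+}(V_{ss},V'_{s's'})$ (resp.\ $\dim L^{-}(V_{ss},V'_{s's'})$).
\end{lemma}

\begin{proof}
See Appendix~\ref{app}.
\end{proof}

\begin{proposition}\label{prop:step}
The functor $\Phi$ reflects isomorphisms, and there are exact sequences
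\begin{gather*}
0\to K^+\to\Hom_\nn(V,V')\to\Hom_{\nn'}(\Phi V,\Phi V')\to0,\\
0\to\Ext_{\nn'}(\Phi V,\Phi V')\to\Ext_\nn(V,V')\to K^-\to0 .
\end{gather*}
\end{proposition}

\begin{proof}
A filtered map that is invertible on the graded pieces has a filtered inverse, which gives the first claim. Let $\theta$ be the restriction of $\partial_\beta$ to $\ker\partial_\alpha$, and $\theta'$ the restriction of $\partial_{\alpha'}$ to $\ker\partial_{\beta'}$. Both take values in $Q_\beta$, and $\theta=\theta'\circ\gr$. Their kernels are the two $\Hom$ spaces, so the surjectivity of $\gr$ gives the first sequence. It also gives $\coker\theta=\coker\theta'$, and this is $\Ext_{\nn'}(\Phi V,\Phi V')$ because $\partial_{\beta'}$ is surjective. Finally, $\Ext_\nn(V,V')$ maps onto $\coker\partial_\alpha$ with kernel $\coker\theta$.
\end{proof}

\subsection{Words with local system}

\begin{definition}
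A \emph{word} $w$ in $\nn$ is a finite non-empty set $P$ with two involutions $\alpha,\beta$ that together act transitively, and a map $c\colon P\to E$ such that:
\begin{enumerate}
\item $c\beta=\beta c$ and $\pi c\alpha=\alpha\pi c$;
\item if $c(gp)=c(gq)$ for all $g\in\langle\alpha,\beta\rangle$, then $p=q$.
\end{enumerate}
A \emph{local system} on $w$ is a family $(N_p)_{p\in P}$ with the structure of both an $\alpha$-family and a $\beta$-family.
\end{definition}

By (2), words have no non-trivial automorphisms, and we identify isomorphic words. The two involutions make $P$ into a cycle, or into a path with a fixed point at each end. Use the given isomorphisms along a spanning path to identify all the $N_p$ with one space $N$. Local systems then become finite-dimensional modules over $A_w=\kk[x^{\pm1}]$ or $A_w=R*R$, respectively.

For $p\in P$ consider the sequence
\[
a(p)=\big(c(p),\,c(\alpha\beta p),\,c((\alpha\beta)^2p),\dots\big).
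\]
If $\pi c(p)=\pi c(q)$, then the first entries in which $a(p)$ and $a(q)$ differ lie in one fibre, so these sequences can be compared lexicographically. By (2), $p$ is determined by $a(p)$ and $a(\alpha p)$. Hence the following choices are possible.
\begin{itemize}
\item If $\alpha$ fixes $\pi c(p)$ but not $p$, then $a(p)\ne a(\alpha p)$. We call $p$ \emph{$\alpha$-lower} if $a(p)<a(\alpha p)$.
\item If $\beta$ fixes $c(p)$ but not $p$, then $a(\alpha p)\ne a(\alpha\beta p)$. We call $p$ \emph{$\beta$-lower} if $a(\alpha p)<a(\alpha\beta p)$.
\end{itemize}

\begin{construction}\label{cons:word}
The representation $V(w,N)$ has
\[
V_i=\bigoplus_{\pi c(p)=i}N_p,\qquad V_s=\bigoplus_{c(p)=s}N_p,
\]
with the filtration given by this splitting. For $\iota\in\{\alpha,\beta\}$, the $\iota$-structure is that of $N$, except on $N_p\oplus N_{\iota p}$ when $p$ is $\iota$-lower. There an $R$-module structure is needed. We let $\eps$ act on $N_p$ by $\iota\colon N_p\to N_{\iota p}$, and on $N_{\iota p}$ by the identity.
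\end{construction}

The \emph{derived word} $w'$ in $\nn'$ has the same set $P$, the involutions $\alpha'=\beta$ and $\beta'=\alpha$, and the map $c'(p)=(c(p),c(\alpha p))$. The assignment $w\mapsto w'$ is a bijection between the words of $\nn$ and those of $\nn'$; the inverse takes $c=\pi'c'$. Local systems on $w$ and on $w'$ are the same thing.

\begin{lemma}\label{lem:derived}
We have $\Phi V(w,N)\cong V(w',N)$.
\end{lemma}

\begin{proof}
In Construction~\ref{cons:red} we may take $V_{st}=\bigoplus_{c'(p)=(s,t)}N_p$. Indeed, at a fixed node, $c(p)<c(\alpha p)$ implies that $p$ is $\alpha$-lower, and then $N_p\oplus N_{\alpha p}$ is a sum of copies of $U(c(p),c(\alpha p))$.

It remains to compare the notions of lower element. The second coordinates of $a'(p)$ form $a(\alpha p)$, and each first coordinate after the initial one is determined by the preceding second coordinate. So when $c(p)=c(q)$, we have $a'(p)<a'(q)$ if and only if $a(\alpha p)<a(\alpha q)$. Therefore $\alpha'$-lower means $\beta$-lower. Likewise, if $c(p)=c(\alpha p)$, then $p$ is $\beta'$-lower if and only if $a(\alpha\beta p)<a(\alpha\beta\alpha p)$, that is, $a(p)<a(\alpha p)$.
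\end{proof}

\subsection{Lines}
Let $w,v$ be words with underlying sets $P,Q$ and local systems $N,N'$. Put
\[
Z(w,v)=\{(p,q)\in P\times Q\mid\pi c(p)=\pi c(q)\}.
\]
The involution $\alpha$ acts diagonally on this set, and $\beta$ acts on the pairs with $c(p)=c(q)$. The other pairs are \emph{terminal}: \emph{positive} if $c(p)>c(q)$ and \emph{negative} if $c(p)<c(q)$. As in \cite{G1}, the connected components of $Z(w,v)$ are called \emph{lines}.

A line without terminal pairs occurs only if $w=v$, and then it is the diagonal. Every other line is a path with either two terminal pairs, or one terminal pair and, at the other end, a pair $(p,q)$ fixed by $\alpha$ or $\beta$. Such a line $\ell$ is \emph{positive} (resp.\ \emph{negative}) if all its terminal pairs are. In that case we put
\[
L_\ell=\begin{cases}\Hom_\kk(N,N')&\text{if $\ell$ has two terminal pairs,}\\
L^{\pm}(N_p,N'_q)&\text{if $\ell$ has the fixed pair $(p,q)$ and the sign $\pm$.}\end{cases}
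\]

\begin{theorem}\label{thm:net}
Let $\nn$ be a net.
\begin{enumerate}
\item For $V=V(w,N)$ and $V'=V(v,N')$ we have
\begin{align*}
\dim\Hom_\nn(V,V')&=\sum_{\ell\text{ positive}}\dim L_\ell+\delta_{w,v}\dim\Hom_{A_w}(N,N'),\\
\dim\Ext_\nn(V,V')&=\sum_{\ell\text{ negative}}\dim L_\ell+\delta_{w,v}\dim\Ext^1_{A_w}(N,N').
\end{align*}
\item The $V(w,N)$, with $N$ running over $\Ind A_w$, are pairwise non-isomorphic and have local endomorphism rings. Every representation is a direct sum of them.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We use induction on $|Z(w,v)|$, for all nets at once. Suppose that there is a terminal pair. The set $Z(w',v')$ consists of the non-terminal pairs of $Z(w,v)$. Such a pair is terminal in $Z(w',v')$ exactly when its image under $\alpha$ is terminal in $Z(w,v)$, and the signs agree. So the lines of $(w',v')$ are those of $(w,v)$ with their terminal pairs deleted, and each line that survives keeps its sign and its space $L_\ell$.

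The lines that disappear are the $\alpha$-orbits consisting of terminal pairs. We claim that the positive and negative ones contribute $\dim K^+$ and $\dim K^-$. To see this, insert $V_{st}=\bigoplus_{c'(p)=(s,t)}N_p$ into Lemma~\ref{lem:local}. The terms for free $\beta'$-orbits match at once. For a fixed pair, note that $V_{ss}$ is the sum of the $N_p$ with $\alpha p=p$ and of free modules $N_p\oplus N_{\alpha p}$, and likewise for $V'_{s's'}$. If one of two $R$-modules is free, then $L^+$ and $L^-$ both have half the dimension of $\Hom_\kk$. So each $\alpha$-orbit of pairs $(p,q)$ contributes $\dim L_\ell$, as claimed. Proposition~\ref{prop:step} and Lemma~\ref{lem:derived} complete the induction step.

Now suppose that there is no terminal pair. If $w\ne v$, then $Z(w,v)$ is empty and both spaces vanish. If $w=v$, then $Z(w,v)$ is the diagonal, so $\pi c$ is injective and $\mathcal F=\bigoplus_p\Hom_\kk(N_p,N_p')$. Cancel the components of $(\partial_\alpha,\partial_\beta)$ along a spanning path of $P$. What remains is, up to isomorphism, the map $f\mapsto xf-fx$ on $\Hom_\kk(N,N')$ if $A_w=\kk[x^{\pm1}]$. If $A_w=R*R$, it is the map from $\Hom_\kk(N,N')$ to the sum of the two spaces $L^-(N,N')$ given by the two copies of $R$. These are the standard complexes computing $\Hom_{A_w}$ and $\Ext^1_{A_w}$.

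(2) The functors $\Phi^n$ are full and reflect isomorphisms. By the proof of (1), for large $n$ the space of morphisms from $\Phi^nV(w,N)$ to $\Phi^nV(v,N')$ is $\Hom_{A_w}(N,N')$ if $w=v$, and zero otherwise. This proves the first assertion.

Call a representation \emph{thin} if each $V_i$ has at most one non-zero graded piece. The functor $\Phi$ preserves $\sum_i\dim V_i$, and it strictly increases the number of non-zero $V_i$ unless $V$ is thin. So for any $V$, some $\Phi^nV$ is thin. In a thin representation, $\pi$ identifies the slots with $V_s\ne0$ and the nodes with $V_i\neq0$. This set therefore carries both involutions. Each orbit is a word, and the representation is the sum of the corresponding $V(w,N)$. By Lemma~\ref{lem:derived}, $\Phi^nV\cong\Phi^n\bigoplus V(w,N)$ for suitable words in $\nn$. This isomorphism lifts to one between $V$ and $\bigoplus V(w,N)$.
\end{proof}

\section{Indecomposables in the perfect derived category}\label{sec:obj}

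\subsection{Minimal dg modules}
Let $\KK$ be the homotopy category of the dg $\Lambda$-modules whose underlying graded module is $V\otimes_{\Lambda_0}\Lambda$, for a finite-dimensional graded $\Lambda_0$-module $V$. We do not require the differential to be triangular. The category $\KK$ is triangulated and contains $\Lambda$.

Such a module is \emph{minimal} if $d$ vanishes modulo $J$. It is \emph{strictly perfect} if $d$ is strictly triangular for some ordered decomposition into shifted summands of $\Lambda$. Since $\Lambda$ is complete, a homogeneous map that is invertible modulo $J$ is invertible. By Gaussian elimination, every object of $\KK$ is therefore isomorphic to a minimal one.

Put $V_\omega=V\otimes_{\Lambda_0}W_\omega$, so that $V_\omega=V_{\omega^*}$. By adjunction, a $\Lambda$-linear map $V\otimes\Lambda\to V'\otimes\Lambda$ is a family of linear maps
\[
f_{\omega,n}\colon V_{\omega+n}\to V'_\omega\qquad(n\ge0),
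\]
subject only to the condition that the \emph{constant part} $(f_{\omega,0})$ comes from a $\Lambda_0$-linear map. Composition is given by $(gf)_{\omega,n}=\sum_lg_{\omega,l}f_{\omega+l,n-l}$.

For a chain $D$, let $H_D$ be the completed graded path algebra of the linear or cyclic quiver with vertex set $D$ and arrows $\omega\to\omega+1$ of degree $\chi(\omega)$. A minimal module $X$ gives dg $H_D$-modules $X_D=\bigoplus_{\omega\in D}V_\omega\otimes e_\omega H_D$. A $\Lambda$-linear map is then a family of $H_D$-linear maps whose constant part is $\Lambda_0$-linear.

A segment $(a,b)$ in a tile over $D$ defines, up to shift, an \emph{elementary} dg $H_D$-module. It has generators $u_a,u_b$, and $du_b$ is $u_a$ times the path from $a$ to $b$. If $a=-\infty$, then $u_a$ is absent and $d=0$.

\begin{lemma}\label{lem:bar}
Each $X_D$ is a direct sum of elementary modules.
\end{lemma}

\begin{proof}
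Assume that $d\ne0$. Choose homogeneous generators, and let $p$ be a shortest path occurring in the matrix of $d$, say in the column of $u$. Every path in this column ends with $p$. So $du=u'p$ with $u'$ not in the radical, and $du'=0$ because multiplication by $p$ is injective. If $u'$ were proportional to $u$ modulo the radical, then $du'$ would have a non-zero term of the length of $p$. Hence we may take $u'$ as another generator.

Every path in the row of $u'$ begins with $p$. By subtracting multiples of $u$ from the remaining generators, we clear the rest of this row. Then $d^2=0$ forces the row of $u$ to vanish. So $u$ and $u'$ span a direct summand, and we conclude by induction.
\end{proof}

\subsection{The net of the algebra}

\begin{construction}
The net $\nn=\nn(\Lambda)$ has nodes $(\omega,r)\in\Omega\times\ZZ$, with $\alpha(\omega,r)=(\omega^*,r)$. The slots over $(\omega,r)$ are the $(\omega,r,n)$, where either $n=\star$, or $n\in\ZZ\setminus\{0\}$ and $\omega+n$ is defined. They are ordered by
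\[
1<2<\dots<\star<\dots<-2<-1 .
\]
The involution $\beta$ fixes the $\star$-slots, and for $n>0$ it interchanges $(\omega,r,n)$ and $(\omega+n,\,r+\chi(\omega,n)-1,\,-n)$. Let $\rep^\flat\nn$ be the full subcategory of representations with $\eps=1$ on all $\star$-slots. It has the shift $V[1]_{(\omega,r)}=V_{(\omega,r+1)}$.
\end{construction}

Geometrically, $n$ is the exit taken after entering a tile through a side of type $\omega$, and $\star$ is the marked point. The order runs from right to left.

Let $V\in\rep^\flat\nn$, and choose splittings of its filtrations. The $\alpha$-family is the same as a graded $\Lambda_0$-module, with $V_\omega^r=V_{(\omega,r)}$. Define $d$ on $V\otimes\Lambda$ to have the components
\[
(-1)^r\beta\colon V_{(\omega+n,r,-n)}\longrightarrow V_{\beta(\omega+n,r,-n)}\subset V_\omega\qquad(n>0).
\]
Then $d^2=0$, since no slot is both a source and a target. We denote the resulting minimal module by $X(V)$. The sign ensures that $X(V[1])=X(V)[1]$.

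Every minimal module is isomorphic to some $X(V)$. Indeed, Lemma~\ref{lem:bar} gives an isomorphism for each chain. After changing bases in the $V_\omega$, we may assume that the constant parts of these isomorphisms are the identity, and then they define a $\Lambda$-linear isomorphism.

Consider two elementary $H_D$-modules. Their $\cHom$ complex is a product over the relative positions of their segments in a tile; there is only one position if $D$ is linear. Fix a position, with segments $(a,b)$ for the source and $(a',b')$ for the target. The corresponding factor has a basis $\phi_{xy}$, for finite $x\in\{a,b\}$ and $y\in\{a',b'\}$ with $x\ge y$. Here $\phi_{xy}$ sends $u_x$ to $u'_y$ times the path from $y$ to $x$.

\begin{lemma}\label{lem:seg}
The cohomology of this factor vanishes except in the following two cases, in which it is one-dimensional:
\begin{itemize}
\item[(I)] $a'\le a<b'\le b$, with class $\phi_{bb'}\pm\phi_{aa'}$ (the second term is absent if $a'=-\infty$);
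\item[(II)] $a<a'\le b<b'$, with class $\phi_{ba'}$.
\end{itemize}
\end{lemma}

\begin{proof}
Up to signs, the differential sends $\phi_{ab'}$ to $\phi_{aa'}+\phi_{bb'}$, and it sends both $\phi_{aa'}$ and $\phi_{bb'}$ to $\phi_{ba'}$. If $a'=-\infty$, we may formally adjoin $\phi_{aa'}$ and $\phi_{ba'}$, since they span an acyclic subcomplex. If $a\ge b'$, all four maps are present and the complex is acyclic. If $a<b'$ and exactly one of $a\ge a'$, $b\ge b'$ holds, there are two maps and it is again acyclic. If both hold we are in case (I). If neither holds, we are in case (II) or the complex is zero.
\end{proof}

Call one of these classes \emph{strict} if the two segments have no common side. Let $T(V,V')$ be the product of one copy of $\kk$ for each strict class of degree $0$, taken over all pairs of elementary summands of $X(V)_D$ and $X(V')_D$, all positions and all $D$.

\begin{proposition}\label{prop:compare}
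For $V,V'\in\rep^\flat\nn$ there are a space $C$ and exact sequences
\begin{gather*}
0\to\Ext_\nn(V,V'[-1])\to\Hom_\KK(X(V),X(V'))\to C\to0,\\
0\to T(V,V')\to C\to\Hom_\nn(V,V')\to0 .
\end{gather*}
The composite map $\Hom_\KK\to\Hom_\nn$ is reduction modulo $J$.
\end{proposition}

\begin{proof}
Put $X=X(V)$, $Y=X(V')$ and $\mathcal C=\bigoplus_D\cHom_{H_D}(X_D,Y_D)$. Taking constant parts gives an exact sequence of complexes
\begin{equation}\label{eq:ses}
0\to\cHom_\Lambda(X,Y)\to\mathcal C\to Q^\bullet\to0,
\end{equation}
where $Q^n$ is the space $Q_\alpha$ for the pair $(V,V'[n])$, and $Q^\bullet$ has zero differential.

Strict classes have constant part zero. The other classes of Lemma~\ref{lem:seg} are of two kinds. Either the segments are equal, and the class is the identity. Or they have exactly one common side, and one of the following holds:
\[
a=a'\text{ is finite and }b>b';\qquad b=b'\text{ and }a>a';\qquad b=a'.
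\]
These are exactly the cases in which, at the common side, the slot of the first segment is greater than that of the second. The constant part of the class is the corresponding matrix unit. So taking constant parts maps $H^0\mathcal C$ onto $\ker\partial_\beta\subset\mathcal F$, with kernel $T(V,V')$. (The $\star$-slots impose no condition, because $\eps=1$ on them.)

Consequently the kernel $C$ of $H^0\mathcal C\to Q^0$ fits into the second sequence. Since $\partial_\beta$ is surjective, the cokernel of this map is $\Ext_\nn(V,V')$. Apply this also to $V'[-1]$, and use the long exact sequence of \eqref{eq:ses}.
\end{proof}

\subsection{Classification}
Let $\gamma$ be a graded curve. Let $P$ be the set of half-sides crossed by one of its strands, modulo the stabilizer. The involution $\alpha$ changes the adjacent tile. The involution $\beta$ moves to the other end of the segment in the chosen tile, and it fixes $p$ if this end is the marked point. Let $c(p)$ record the type of $p$, its grading, and the exit of the segment.

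By \eqref{eq:grading} and the simple transitivity of $\Gamma$ on half-sides of a given type, this is a word $w$ in $\nn$. Conversely, a word in which $\beta$ fixes every $p$ lying over a $\star$-slot unfolds to a unique graded curve. A non-zero $V(w,N)$ lies in $\rep^\flat\nn$ exactly when $w$ is of this kind and $\eps=1$ at those $p$. The latter condition says that $N$ is a module over the quotient $A_\gamma$ of $A_w$. We define
\[
\boxed{X(\gamma,N)=X\big(V(w,N)\big),}
\]
using the splitting of Construction~\ref{cons:word}. We have $X(\gamma,N)[1]=X(\gamma[1],N)$.

\begin{proposition}\label{prop:K}
The category $\KK$ is Krull--Schmidt, and $(\gamma,N)\mapsto X(\gamma,N)$ is a bijection from the graded curves with indecomposable local system to $\Ind\KK$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:compare}, reduction modulo $J$ is a full and dense functor $\KK\to\rep^\flat\nn$. It reflects isomorphisms, since a map that is invertible modulo $J$ is invertible. Now apply Theorem~\ref{thm:net}(2).
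\end{proof}

In particular, idempotents split in $\KK$. The objects of $\thick_\KK(\Lambda)$ are homotopically projective, so the natural functor identifies this subcategory with $\per\Lambda$.

\begin{theorem}\label{thmA}
For any grading and any field, $(\gamma,N)\mapsto X(\gamma,N)$ is a bijection
\[
\boxed{\{(\gamma,N)\mid\gamma\text{ a non-peripheral graded curve},\ N\in\Ind A_\gamma\}\longrightarrow\Ind\per\Lambda .}
\]
Such an object is isomorphic to a minimal strictly perfect module if and only if $\gamma$ is not a coherent loop. If $\gamma$ is peripheral, then $X(\gamma,N)$ is acyclic.
\end{theorem}

\begin{proof}
Put $X=X(\gamma,N)$. As a graded module, $X$ is a sum of \emph{blocks}, one for each $\alpha$-orbit in $P$. Each segment with two finite ends gives a component of $d$ from one block to another. The resulting oriented graph on the blocks is a path if $\gamma$ is an arc, and a cycle if $\gamma$ is a loop. It has an oriented cycle exactly when $\gamma$ is coherent. In all other cases $X$ is minimal and strictly perfect, and so lies in $\per\Lambda$.

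Let $\gamma$ be coherent but not peripheral. Then $d$ has a component $d_0$, given by $\pm\beta\colon N_p\to N_{\beta p}$ in a position $(\omega,n)$ with $n\ge2$. Choose a primitive idempotent $e$ in the factor of $\Lambda_0$ at $\omega+1$, and let $T$ be a shift of $N_p\otimes e\Lambda$, so that $T_{\omega+1}=N_p$. Then $d_0=fg$, where $g\colon X\to T$ has the single entry $g_{\omega+1,n-1}$, the projection onto $N_p$, and $f\colon T\to X$ has the single entry $f_{\omega,1}=\pm\beta$. Choose the shift so that $g$ has degree $1$. Since no slot is both a source and a target of $d$, we have
\[
(d-d_0)^2=0,\qquad g(d-d_0)=0,\qquad(d-d_0)f=0 .
\]
So $X\oplus T\oplus T[1]$ is a dg module, with differential formed by
\[
d-d_0\colon X\to X,\qquad g\colon X\to T,\qquad\mathrm{id}\colon T[1]\to T,\qquad-f\colon T[1]\to X .
\]
Eliminating the identity component gives back $X$. In the graph of blocks, one arrow has been replaced by $\bullet\to T\leftarrow T[1]\to\bullet$, so no oriented cycle remains. Hence $X\in\per\Lambda$.

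Finally let $\gamma$ be any coherent loop, and let $Y$ be a shift of an indecomposable summand of $\Lambda$. The word of $Y$ uses only $\star$-slots. For each $q$ in the word of $\gamma$, one of $c(q),c(\alpha q)$ is below $\star$ and the other is above it. So every line for this pair of words has one positive and one negative terminal pair. By Theorem~\ref{thm:net}(1), the spaces $\Hom_\nn$ and $\Ext_\nn$ vanish. Thus every morphism $Y\to X$ is zero modulo $J$. On the other hand, a non-zero minimal strictly perfect module has some $Y$ as a dg submodule and graded summand. So $X$ is not isomorphic to such a module.

If $\gamma$ is peripheral, there are also no strict classes from $(-\infty,b)$ to $(a',a'+1)$. By Proposition~\ref{prop:compare}, $\Hom_\KK(Y,X)=0$ for all $Y$. Hence $X$ is acyclic, and since it is non-zero in $\KK$, it does not lie in $\thick_\KK(\Lambda)$. The theorem now follows from Proposition~\ref{prop:K}.
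\end{proof}

\begin{example}
Let $\Lambda$ have arrows $a\colon1\to2$ and $b\colon2\to1$ with $ba=0$ and $|a|+|b|=1$. The modules $(e_1\Lambda,\ d=\lambda ab)$, $\lambda\in\kk^\times$, belong to a coherent loop with the single segment $ab$. This loop is not peripheral. So these modules are perfect but have no minimal strictly perfect model, and they lie outside the classification of \cite{QZZ}.
\end{example}

\part{Classification of morphisms}\label{part2}

\section{Morphisms in the perfect category}\label{sec:mor}

\subsection{Oriented intersections}

\begin{definition}\label{def:int}
An \emph{oriented intersection} from a graded curve $\gamma$ to a graded curve $\delta$ is a $\Gamma$-orbit of pairs $(\wg,\wdel)$ of distinct strands lifting them, such that either
\begin{itemize}
\item[(a)] their four ends are distinct and alternate around the disc, or
\item[(b)] they share an end at a marked point and, seen from there, $\wg$ branches off to the left of $\wdel$.
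\end{itemize}
It lies \emph{at a puncture} if a half-turn preserves both strands.
\end{definition}

If the curves are drawn as hyperbolic geodesics, two lifts cross exactly when their ends alternate. So the oriented intersections are the crossings of pairs of branches, the pairs of ends at a common puncture, and the clockwise angles at open marked points. There are finitely many, unless both curves end at the same interior point of $\Ma$.

We express the intersection index through the gradings. Suppose first that the strands have a common crossing. By \eqref{eq:grading}, $\rho_0=r_\delta-r_\gamma$ is the same at all common crossings. Look outwards from the common part. In case (a), either $\wg$ turns to the left of $\wdel$ at both ends, or it turns to the right at both ends. We call the intersection \emph{positive} or \emph{negative} accordingly, and case (b) counts as positive. The \emph{index} is $\rho_0$ for a positive intersection and $\rho_0+1$ for a negative one.

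If there is no common crossing, the strands meet in a single tile. Their segments $(a,b)$ and $(a',b')$ there are in case (I) or (II) of Lemma~\ref{lem:seg}, with no common side. The \emph{index} is, respectively,
\[
r_\delta(b')+\chi(b',b)-r_\gamma(b)\qquad\text{or}\qquad r_\delta(a')+\chi(a',b)-r_\gamma(b).
\]
As usual, a crossing of index $\rho$ from $\gamma$ to $\delta$ has index $1-\rho$ from $\delta$ to $\gamma$. Let $\ocap^\rho(\gamma,\delta)$ be the set of oriented intersections of index $\rho$.

Let $N,N'$ be local systems on $\gamma,\delta$. For an intersection at a puncture, the corresponding copies of $R$ give eigenspace decompositions $N=N_+\oplus N_-$ and $N'=N'_+\oplus N'_-$. Put
\[
L_q=\begin{cases}
\Hom_\kk(N,N')&\text{if $q$ is not at a puncture,}\\
\Hom_\kk(N_+,N'_+)\oplus\Hom_\kk(N_-,N'_-)&\text{if $q$ is positive and at a puncture,}\\
\Hom_\kk(N_+,N'_-)\oplus\Hom_\kk(N_-,N'_+)&\text{if $q$ is negative and at a puncture.}
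\end{cases}
\]
The last two spaces are $L^+(N,N')$ and $L^-(N,N')$.

\subsection{The formula}

\begin{theorem}\label{thmB}
Let $\gamma,\delta$ be non-peripheral graded curves with local systems $N,N'$, and let $\rho\in\ZZ$. Then $\Hom_{\per\Lambda}\big(X(\gamma,N),X(\delta,N')[\rho]\big)$ is isomorphic to
\[
\boxed{\prod_{q\in\ocap^\rho(\gamma,\delta)}L_q\ \oplus\
\begin{cases}
\Hom_{A_\gamma}(N,N')&\text{if }\gamma=\delta[\rho],\\
\Ext^1_{A_\gamma}(N,N')&\text{if }\gamma=\delta[\rho-1],\\
0&\text{otherwise.}
\end{cases}}
\]
\end{theorem}

\begin{proof}
Replacing $\delta$ by $\delta[\rho]$ lowers all indices by $\rho$, so we may assume that $\rho=0$. Let $w,v$ be the words of $\gamma,\delta$, and put $V=V(w,N)$ and $V'=V(v,N')$. By Proposition~\ref{prop:compare}, the morphism space is isomorphic to
\[
T(V,V')\oplus\Hom_\nn(V,V')\oplus\Ext_\nn(V,V'[-1]).
\]

Each segment of $\gamma$ gives $\dim N$ copies of an elementary module, and similarly for $\delta$. A pair of segments in a relative position is the same as a $\Gamma$-orbit of pairs of strands with a common tile. Strict classes correspond to the oriented intersections without a common crossing, and the degree of the class is the index. Hence $T(V,V')$ is the product of the $L_q$ over these intersections of index $0$.

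Next, $Z(w,v)$ is the set of $\Gamma$-orbits of triples formed by strands $\wg,\wdel$ and a half-side that both cross with the same grading. The moves $\alpha,\beta$ travel along the common part of the two strands. So the lines are the $\Gamma$-orbits of pairs of strands with a common crossing and $\rho_0=0$. A terminal pair is a place where the strands part, and it is positive when $\wg$ turns to the left of $\wdel$. There are four cases.
\begin{itemize}
\item The line has no terminal pair. Then $\wg=\wdel$.
\item It has two terminal pairs. The strands part at both ends, and no half-turn preserves both. Their ends alternate exactly when the two signs agree. In that case the line and the intersection have the same sign, and $L_\ell=L_q$.
\item It has a pair fixed by $\alpha$. A half-turn preserves both strands and interchanges the ends of their common part. This is an intersection at a puncture, with the sign of the line, and $L_\ell=L_q$.
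\item It has a pair fixed by $\beta$. The strands share a marked point, where $\eps=1$. If the line is positive, we are in case (b) of Definition~\ref{def:int}, and $L_\ell=\Hom_\kk(N,N')=L_q$. If it is negative, there is no oriented intersection, and $L_\ell=0$.
\end{itemize}

By Theorem~\ref{thm:net}(1), $\Hom_\nn(V,V')$ accounts for the positive intersections with $\rho_0=0$, and for $\Hom_{A_w}(N,N')$ if $\gamma=\delta$. Likewise $\Ext_\nn(V,V'[-1])$ accounts for the negative intersections with $\rho_0=-1$, and for $\Ext^1_{A_w}(N,N')$ if $\gamma=\delta[-1]$. These are all the remaining intersections of index $0$.

Finally, $A_w=A_\gamma$ unless $\gamma$ has an end in $\Ma$. In that case one of the two spaces $L^-(N,N')$ in the proof of Theorem~\ref{thm:net} is zero. So $\Ext^1_{A_w}(N,N')=0$, which agrees with $\Ext^1$ over the semisimple algebra $A_\gamma$.
\end{proof}

\begin{corollary}
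Let $\Lambda$ be finite-dimensional. If $\gamma$ and $\delta$ have different underlying curves and no common end at a puncture, then
\[
\dim\Hom_{\per\Lambda}\big(X(\gamma,N),X(\delta,N')[\rho]\big)=\dim N\cdot\dim N'\cdot|\ocap^\rho(\gamma,\delta)| .
\]
\end{corollary}

\begin{remark}
For $\dim N=\dim N'=1$, an intersection at a puncture counts if it is positive and the tags agree, or if it is negative and they differ. This is the rule of \cite[\S5.1]{QZZ}. Their separate conventions for homotopic arcs are replaced by the terms $\Hom_{A_\gamma}$ and $\Ext^1_{A_\gamma}$.
\end{remark}

\begin{example}
Let $\Omega$ be a linear chain $1,2$ of two special elements, with $\chi=0$. Then $\Lambda$ is hereditary of type $\widetilde A_3$, and $\Su$ is a disc with two punctures. The arc $\gamma$ joining them has no oriented self-intersection. So $\Hom$ and $\Ext^1$ between the modules $X(\gamma,N)$ are those of $R*R$-modules, for local systems of every rank.

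The projective module at a vertex $i^+$ is an arc from the marked point to the puncture $i$. It meets $\gamma$ once, positively for $i=1$ and negatively for $i=2$. So the cohomology of $X(\gamma,N)$ at $1^+$ is the space $N_+$ of the first puncture, and at $2^+$ it is the space $N_-$ of the second. This agrees with a direct computation.
\end{example}

\section{The finite-dimensional derived category}\label{sec:fd}

In this section $\Lambda$ is finite-dimensional. The \emph{dual datum} has the same set $\Omega$ and the same involution. Its successor map is $\omega\mapsto(\omega-1)^*$, with degree $1-\chi(\omega-1)$. Let $\Lambda^!$ be its algebra. The dual chains list the sides met in turning around a point of $\Ya$. So the surface of $\Lambda^!$ is $\Su$ with $\Ma$ and $\Ya$ interchanged.

The peripheral loops of a datum correspond to the cycles of $\omega\mapsto(\omega+1)^*$. For the dual datum this map is $\omega\mapsto\omega-1$, which has no cycles. By Proposition~\ref{prop:K} and Theorem~\ref{thmA}, we therefore have
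\begin{equation}\label{eq:dualper}
\KK(\Lambda^!)=\per\Lambda^! .
\end{equation}

The following lemma is known in the ungraded setting \cite{LSV}. We include the argument, which works over any field.

\begin{lemma}\label{lem:koszul}
The algebra $\Lambda$ is Koszul with respect to path length, and $\Lambda^!$ is its completed quadratic dual.
\end{lemma}

\begin{proof}
The arrows of $\Lambda$ are the matrix units of the spaces $W_\omega\otimes W_{\omega+1}^\vee$. They satisfy two kinds of quadratic relations. An arrow arriving at a non-special $\omega$, followed by one leaving $\omega^*$, gives zero. And $x_+y_+=x_-y_-$ for parallel paths through the two vertices of a special $\omega$. The paths containing neither a zero relation nor some $x_-y_-$ map bijectively to the matrix units of $J$. So these relations form a quadratic Gr\"obner basis, and $\Lambda$ is Koszul \cite{Pr}.

In the quadratic dual the arrows are reversed, and the degree $\chi$ becomes $1-\chi$. At a non-special vertex, the zero and non-zero products are interchanged. At a special one, the difference of the two paths is replaced by their sum. The two paths carry the same Koszul sign, since their arrows have the same degrees. Changing the signs of all arrows that leave a minus vertex turns the sum back into a difference. This is the presentation given by the dual datum.
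\end{proof}

We use the following standard consequences of Koszulity \cite{Pr,BGS,Ke}. Let $\Lambda^!_n$ be the part of length $n$. The totalized Koszul complex $\mathbb K=\bigoplus_n(\Lambda^!_n)^\vee\otimes_{\Lambda_0}\Lambda$ is a homotopically projective resolution of $\Lambda_0$. The action of $\Lambda^!$ on it is a quasi-isomorphism $\Lambda^!\to\cHom_\Lambda(\mathbb K,\mathbb K)$. For a dg module $M$,
\begin{equation}\label{eq:kos}
\cHom_\Lambda(\mathbb K,M)=\prod_nM\otimes_{\Lambda_0}\Lambda^!_n ,
\end{equation}
with differential $d_M\otimes1$ plus a $\Lambda^!$-linear term that raises $n$ by one.

\begin{theorem}\label{thmC}
For every finite-dimensional graded skew-gentle algebra over any field, the simple modules generate $\Dfd(\Lambda)$, and
\[
\boxed{\RHom_\Lambda(\mathbb K,-)\colon\Dfd(\Lambda)\xrightarrow{\ \simeq\ }\per\Lambda^! .}
\]
Hence the indecomposable objects of $\Dfd(\Lambda)$ correspond bijectively to all graded curves of the dual datum with indecomposable local system. These curves are loops, or arcs with ends in $\Ya\cup\Pu$. The morphism spaces are given by the formula of Theorem~\ref{thmB}.
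\end{theorem}

\begin{proof}
The adjoint functors $-\otimes^{\mathbf L}_{\Lambda^!}\mathbb K$ and $\RHom_\Lambda(\mathbb K,-)$ restrict to inverse equivalences between $\per\Lambda^!$ and $\thick(\Lambda_0)$. It remains to show that every $M\in\Dfd(\Lambda)$ lies in $\thick(\Lambda_0)$.

Since $\Lambda_0$ is semisimple, $M$ contracts onto $H^*(M)$ as a complex of $\Lambda_0$-modules. Extend the contraction $\Lambda^!$-linearly to \eqref{eq:kos}, and apply the homological perturbation lemma. Its series converge because the perturbation raises $n$. We obtain a $\Lambda^!$-linear homotopy equivalence between \eqref{eq:kos} and a dg module with underlying graded module $H^*(M)\otimes_{\Lambda_0}\Lambda^!$. This module lies in $\KK(\Lambda^!)$, so it is perfect by \eqref{eq:dualper}.

Thus the source of the counit
\[
\RHom_\Lambda(\mathbb K,M)\otimes^{\mathbf L}_{\Lambda^!}\mathbb K\longrightarrow M
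\]
lies in $\thick(\Lambda_0)$. The unit is invertible on perfect modules, so the cone $M'$ of the counit satisfies $\RHom_\Lambda(\Lambda_0,M')=0$. The radical filtration shows that $\Lambda\in\thick(\Lambda_0)$. Hence $M'=\RHom_\Lambda(\Lambda,M')=0$, as required. The remaining assertions are Theorems~\ref{thmA} and~\ref{thmB} for $\Lambda^!$.
\end{proof}

For the trivial grading, this gives all objects and all morphism spaces of $\mathcal D^b(\operatorname{mod}\Lambda)$, also when the global dimension is infinite.

\appendix

\section{Proof of Lemma~\ref{lem:local}}\label{app}

The maps $\gr$ and $\partial_\alpha$ are direct sums over the $\alpha$-orbits of nodes, so we treat one orbit at a time.

\subsection{A free orbit}
Identify $V_i$ with $V_{\alpha i}$, and likewise for $V'$. An element of $\ker\partial_\alpha$ is a map $V_i\to V_i'$ whose block $V_{st}\to V'_{s't'}$ vanishes unless $s\ge s'$ and $t\ge t'$. An element of $\ker\partial_{\beta'}$ prescribes exactly those of these blocks that have $s=s'$ or $t=t'$. So $\gr$ is surjective, and its kernel consists of the positive blocks.

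The cokernel of $\partial_\alpha$ is the quotient of $\Hom_\kk(V_i,V'_i)$ by the sum of the $F$-filtered and the $G$-filtered maps. It consists of the negative blocks.

\subsection{A fixed node}
Here $\ker\partial_\alpha$ is the space of filtered $R$-linear maps. By Lemma~\ref{lem:normal} and additivity, we may assume that $V_i$ and $V'_i$ are each a single module $U(\,\cdot\,,\cdot\,)$. Each of their basis vectors lies in one of the spaces $V_{st}$ or $V'_{st}$.

\emph{Surjectivity.} The space $\ker\partial_{\beta'}$ is spanned by two kinds of elements. The first is the identity, when the two modules are the same, and it clearly lifts. The second sends one basis vector $v\in V_{st}$ to one basis vector $v'\in V'_{st'}$ with $t>t'$, and is zero otherwise. We lift it as follows.
\begin{itemize}
\item If $s<t$, then $v$ is a free generator, and we send it to $v'$. The image $\eps v'$ of $\eps v$ has level at most $\max(s,t')<t$.
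\item If $s=t$, then $v'=\eps u'$ with $u'$ of level $t'<s$. We send $v$ to $\eps u'$ if $\eps v=v$, and to $\eps u'-u'$ if $\eps v=0$.
\item If $s>t$, then $v=\eps u$ and $v'=\eps u'$, where $u$ and $u'$ have levels $t>t'$. We send $u$ to $u'$.
\end{itemize}
In each case the map is $R$-linear and filtered, and has the required associated graded map.

\emph{The kernel.} The space $K^+$ consists of the lowering $R$-linear maps. Let $s<t$ and $s'<t'$.
\begin{itemize}
\item A map $U(s,t)\to U(s',t')$ has the form $u\mapsto\lambda u'+\mu\eps u'$, $\eps u\mapsto(\lambda+\mu)\eps u'$. The lowering ones form a space of dimension $2$ if $s>t'$, of dimension $1$ if $t'\ge s>s'$ and $t>t'$, and of dimension $0$ otherwise. This is the number of positive pairs among $((s,t),(s',t'))$ and $((s,t),(t',s'))$.
\item For $U(s,t)\to U(s',s')$, the dimension is $1$ if $s>s'$, and $0$ otherwise.
\item For $U(s,s)\to U(s',t')$, it is $1$ if $s>t'$, and $0$ otherwise, since all eigenvectors of $U(s',t')$ have level $t'$.
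\item For $U(s,s)\to U(s',s')$, we get $\Hom_R$ if $s>s'$, and $0$ otherwise.
\end{itemize}
In each case this is the asserted count.

\emph{The cokernel.} The space $K^-$ is the quotient of $\Hom_\kk(V_i,V_i')$ by the sum of the $R$-linear maps and the filtered maps. Under the trace pairing, its dual is the space of lowering maps $g\colon V'_i\to V_i$ with $g\eps=(1-\eps)g$. This is the space $K^+$ for the pair $(V'_i,V_i^\sigma)$, where $V_i^\sigma$ is $V_i$ with $\eps$ replaced by $1-\eps$. For $s<t$ we have $U(s,t)^\sigma\cong U(s,t)$, because $(1-\eps)u$ has level $t$. Moreover $\Hom_R(N',N^\sigma)$ is dual to $L^-(N,N')$. So the formula for $K^-$ follows from that for $K^+$. \qed

\end{document}
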